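# Blocking trails for arbitrary edge multiplicities in $O(m\log n)$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabow showed that a blocking set of augmenting trails for an $f$-matching can be found in time linear in the number of edges, counted with multiplicity. If multiplicities are written in binary, this can be exponential in the input size. The best previous bound independent of the multiplicities is $O(nm)$, for $n$ vertices and $m$ distinct edges. We give a deterministic $O(m\log n)$-time algorithm. It computes blocking flows in arbitrary capacitated bidirected networks, and so extends the Sleator–Tarjan bound for ordinary networks to the nonbipartite setting.

## 1. Introduction

Let $G$ be a multigraph and $f:V(G)\to\mathbb Z_{\ge0}$. An *$f$-matching* is an edge set $M$ with $\deg_M(v)\le f(v)$ for all $v$. The *deficiency* of $v$ is $f(v)-\deg_M(v)$. An *augmenting trail* is an alternating trail $A$, with first and last edge unmatched, such that $M\oplus A$ is an $f$-matching. A *blocking trail set* is a maximal family of edge-disjoint augmenting trails that can be rematched simultaneously.

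Two edges are in the same *class* if they have the same ends and are both matched or both unmatched. Let $n\ge 2$ be the number of vertices, $m$ the number of classes, and $\mu$ the number of edges. The input lists the classes and their sizes. We assume there are no isolated vertices.

### Previous results

- Gabow [4] finds a blocking trail set in $O(\mu)$ time. Huang and Pettie [9] independently find a blocking set of trails and cycles in $O(\mu\,\alpha(\mu,n))$ time.
- Goldberg and Karzanov [7] find blocking flows in capacitated *acyclic* skew-symmetric networks in $O(nm)$ time. In general networks they find a maximum flow using one ordinary maximum flow computation and $O(nm)$ further time. With [12], this gives $O(nm)$ for our problem. We know of no better bound that is independent of the multiplicities.
- For ordinary acyclic networks, blocking flows take $O(m\log n)$ time (Sleator and Tarjan [13]), or $O(m\log(n^2/m))$ time (Goldberg and Tarjan [8]).
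- Recent randomized algorithms find maximum matchings in $m^{1+o(1)}$ time [11] and $n^{2+o(1)}$ time [10]. Their extensions to $f$-factors and skew-symmetric flows are stated for simple graphs with unit capacities.

### New results

The trails may be too numerous to list, so, as for blocking flows, the output is a vector.

**Theorem 1.** *There is a deterministic algorithm that, given $G$, $f$ and $M$, computes how many edges of each class are used by some blocking trail set. It takes $O(m\log n)$ time and $O(m)$ space, for arbitrary multiplicities and arbitrary $f$.*

This vector determines the rematched $f$-matching. The blocking set is as in [4]: it consists of augmenting trails only, with no extra cycles. The algorithm is strongly polynomial, since it only adds, subtracts, compares and halves integers. Together with [4], the bound for the problem becomes $O(\min\{\mu,\ m\log n\})$.

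We prove the result for all bidirected networks (Theorem 3). That problem includes ordinary blocking flow, for which no bound better than $O(m\log n)$ is known on sparse graphs. Section 8 proves the following application.

**Corollary 2.** *For arbitrary multiplicities and $f$, an $f$-matching of at least $1-\varepsilon$ times the maximum size can be found deterministically in $O(\varepsilon^{-1}m\log n)$ time.*

### Method

Ordinary dynamic trees do not apply directly, because an alternating path can be traversed in both directions and the two directions share one capacity. We build a structure for such two-way paths (Sections 3 and 7). We use it first to cancel closed walks of large capacity (Section 4), and then to let a depth-first search cross long paths in one step (Sections 5 and 6).

Several ideas come from earlier work. Depth-first search over trails is from [4], and the search invariant is a form of Tutte's barrier [15, 6]. Cancelling cycles appears in [13, 9]. Storing path fragments is due to Galil and Naamad [5], and our analysis builds on that of splay trees [14]. Theorem 1 uses two published results.

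- **Splay trees** [14]. They support splitting, joining, reversal, interval addition and interval minimum, each with $O(1)$ splays. Give the items weights at least 1 with total at most $n$, and let the size of an item be the weight of its subtree. Splaying an item of depth $d$ changes $\sum\log_2(\text{size})$ by at most $3\log_2 n+1-d$.
- **Regular reachability** [2, 6]. In a bidirected graph, a walk from a node to its mate that uses no edge twice can be found in linear time, if one exists. The same holds for a walk from $p$ to $q$: add a new node $t$ and edges $(t,p)$ and $(q,\bar t)$.

## 2. Bidirected networks

We use the skew-symmetric description of bidirected graphs. A *vertex* is a pair of *nodes* $v,\bar v$. An *edge* is a pair of distinct *arcs* $a=(u,v)$ and $\bar a=(\bar v,\bar u)$. The members of a pair are *mates*. Loops and parallel edges are allowed.

A *walk* is a directed walk along arcs. Reversing it and taking mates gives its *mate* walk, which uses the same edges. A closed walk has at least one arc. A walk is *simple* if it repeats no node, and is a *path* if it repeats no vertex. Every walk can be shortcut to a simple walk with the same ends, and a simple walk uses each edge at most twice.

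A *network* has integer edge capacities $c\ge0$ and a node $s$ that no arc enters. Thus no arc leaves $\bar s$. The *load* of a multiset of walks counts the total number of uses of each edge. A *packing* is a multiset of $s$–$\bar s$ walks with load at most $c$. It is *blocking* if no walk can be added to it. By shortcutting:

$$\text{whether a packing of load } x \text{ is blocking depends only on } \min(c-x,\,2).\tag{1}$$

**Theorem 3.** *In a network with $n$ vertices and $m$ edges, where $n=O(m)$, the load of a blocking packing can be computed in $O(m\log n)$ time and $O(m)$ space.*

To deduce Theorem 1, create the following edges:

- $(u,\bar v),(v,\bar u)$ for an unmatched class $uv$, with the class size as capacity;
- $(\bar u,v),(\bar v,u)$ for a matched class $uv$, with the class size as capacity;
- $(s,v),(\bar v,\bar s)$ for each vertex $v$ of $G$, with its deficiency as capacity.

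Packings then correspond exactly to families of edge-disjoint augmenting trails that can be rematched simultaneously.

## 3. The path structure

The structure holds a bidirected graph $B$ with a *value* on each edge, and a partition of the vertices into paths of $B$. At most one path is *active*; the others are *stored*. Initially every vertex is a stored path by itself. The operations are as follows.

- **Start**$(v)$. When no path is active, create an active path beginning at node $v$. The structure chooses the path.
- **Grow**. Extend the active path at its last node. Stop when the last node has no outgoing arc, or return a *back arc*, which is an arc from the last node to a vertex of the active path.
- **Reverse**. Replace the active path by its mate.
- **Store**. Store the active path, optionally after cutting it into two paths at one edge.
- **Delete**$(e)$. Delete an edge that lies on no path, and return its value.
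- **Last**$(F)$. Return the last node of the stored path $F$, or report that $F$ has become empty.
- **Active-path operations.** Find the position and the node of a given active vertex. Add a number to the values on a subpath. Find the first edge of minimum value on a subpath. Read or change the value of an edge whose ends are both active.

**Proposition 4.** *Any $k$ operations, followed by reading out all values, take $O(m+(n+k)\log n)$ time. A stored path changes only by losing a prefix or suffix to the active path. The paths and back arcs produced depend only on the graph and the calls to Start, Grow, Reverse, Store and Delete.*

The proof is in Section 7.

## 4. Cancelling walks of large capacity

**Lemma 5.** *In $O(m\log n)$ time we can compute the load $y$ of a multiset of closed walks and $s$–$\bar s$ walks such that $r=c-y$ satisfies:*

*(a) $r(e)\ge2$ whenever $y(e)>0$;*

*(b) the edges with $r(e)\ge4$ contain no closed walk and no $s$–$\bar s$ walk.*

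*Proof.* Put every edge into $B$ with value $\max(c(e)-2,0)$. Add an extra edge of infinite value whose two arcs go from $\bar s$ to $s$.

While $B$ has an edge, call Start at a node with an outgoing arc, then Grow, Reverse and Grow. If either Grow stops at a node with no outgoing arc, cut that vertex off the active path, store the pieces, delete all edges at that vertex, and end the iteration.

Otherwise the active path $p_0,\dots,p_k$ has back arcs leaving $p_k$ and $\bar p_0$. If the first ends at some $p_i$, or the second ends at some $\bar p_j$, that arc closes a cycle. If neither does, the arcs are $(p_k,\bar p_i)$ and $(\bar p_0,p_j)$, and we have the closed walk

$$p_j,\dots,p_k,\ \bar p_i,\dots,\bar p_0,\ p_j .$$

In each case the closed walk consists of $O(1)$ subpaths and arcs, and it uses each of its edges $\nu(e)\in\{1,2\}$ times. Let $\delta=\min_e\lfloor \mathrm{value}(e)/\nu(e)\rfloor$. Subtract $\delta\nu(e)$ from each value, which adds $\delta$ copies of the walk to our multiset. A minimizing edge now has value at most 1. Store the path, cutting at that edge if necessary, and delete the edge.

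Every iteration deletes an edge, so there are $O(m)$ operations. Let $y$ be the total decrease in value. Removing the extra edge breaks the closed walks that use it into $s$–$\bar s$ walks. Values stay nonnegative, which gives (a).

Suppose (b) fails. Then there is a closed walk, possibly using the extra edge, whose edges all have final value at least 2. The first of these edges to be deleted was therefore deleted at a vertex having a node with no outgoing arc. But the closed walk and its mate supply an outgoing arc at both nodes of that vertex, a contradiction. ∎

Some of these closed walks cannot be attached to any $s$–$\bar s$ walk. Property (a) lets us discard them afterwards.

**Lemma 6.** *Let $z$ be the load of a blocking packing for the capacities $r$. Let $x$ equal $y+z$ on the connected component of the support of $y+z$ that contains $s$, and let $x=0$ elsewhere. Then $x$ is the load of a blocking packing for $c$.*

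*Proof.* If a closed walk shares a vertex with an $s$–$\bar s$ walk, then it or its mate can be spliced into that walk. Repeating this absorbs every closed walk in the component. So $x$ is the load of a packing.

If $x(e)\ne y(e)+z(e)$, then $z(e)=0$ and $y(e)>0$, so $r(e)\ge2$. Hence $\min(c-x,2)=\min(r-z,2)$, and (1) applies. ∎

It remains to compute $z$.

## 5. The search

This section defines a set of moves and proves that any legal sequence of them is correct. Section 6 chooses a sequence that can be carried out quickly.

Call an edge *large* if $r(e)\ge4$. Replace a large edge by two *explicit* copies and $r(e)-2$ *bulk* copies. Replace every other edge by $r(e)\le3$ explicit copies.

The search keeps a set of *committed* $s$–$\bar s$ walks and a *stack*, which is a walk from $s$ to a node called the *top*. Together they use each copy at most once. Unused copies are *free*. Let $R$ be the graph of free explicit copies. From now on, a *trail* is a walk in $R$ that uses no copy twice.

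Every node starts *live* and may become *dead*, permanently. A vertex is *fresh* if both its nodes are live, and *finished* if both are dead. We apply these words to its nodes too. A dead node with a live mate is *lone*. An *escape* from $v$ is a trail with at least one arc that goes from $v$ to a live node and whose inner nodes are dead.

Let $v$ be the top. If $v=\bar s$, the only move is to **commit** the stack and reset it to $s$. Otherwise the legal moves are:

- **Bulk push.** Append a free bulk arc $(v,w)$, where $v$ and $w$ are fresh.
- **Push.** Append an escape from $v$ as one *segment*. If it is a single arc between fresh nodes, its edge must have no free bulk copy.
- **Kill.** If $v$ is live and has no escape, make it dead.
- **Pop.** If $v$ is dead, has no escape, and ends a segment, remove that segment.
- **Bulk pop.** If the stack ends with a bulk arc, remove that arc.

The search ends when $s$ is killed. The node $\bar s$ is never killed.

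A moment $t$ is *intact* as long as no arc that was on the stack at $t$ has been removed by a pop or bulk pop. Committing does not count as removal. Clearly:

$$\text{if } t \text{ is intact, every copy that is free now was free at } t.\tag{2}$$

It follows that

$$\text{at a bulk push, both explicit copies of the edge are free.}\tag{3}$$

Indeed, suppose an explicit copy is in use. Its ends were fresh when it was pushed, so no bulk copy was free at that moment. That moment is intact, which contradicts (2).

### Invariants

Two finished vertices are *joined* if, at some moment so far, both were finished and a copy in $R$ connected them. The connected components under this relation are the *blocks*. Blocks only grow and merge, and no copy in $R$ connects two different blocks.

An *exit* of a block is an arc of $R$ from a node of the block to a live node. A block is *open* if it has an exit, and *closed* otherwise. Open blocks play the role of blossoms. We maintain four invariants.

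- **(I1)** No arc of $R$ goes from a lone node to a live node.
- **(I2)** Every block has at most one exit.
- **(I3)** From every node of an open block there is a trail, inside the block, to the tail of its exit.
- **(I4)** If $t$ is intact, every vertex now in an open block was, at time $t$, fresh or in an open block.

**Lemma 7.** *Whenever (I1)–(I3) hold:*

*(a) A trail starting at a lone node meets only dead nodes. It can enter a block only by the mate of that block's exit.*

*(b) An escape contains no lone node. If it contains dead nodes, they lie in one block, and its last arc is that block's exit.*

*(c) A dead node has an escape if and only if it lies in an open block. For live $v$, an arc $a=(v,w)$ of $R$ begins an escape if and only if $w$ is live or lies in an open block whose exit is not $\bar a$.*

*Proof.* An arc $(p,q)$ of $R$ with $p$ lone has $q$ dead, by (I1). If $q$ lies in a block, then $(\bar q,\bar p)$ is that block's exit. The trail cannot use this copy again. So if it leaves the block, it moves to a dead node in no block, which is a lone node. Repeating this proves (a).

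By (a), the dead nodes of an escape are finished. They are consecutive, so they lie in one block. This proves (b). Part (c) follows from (b) and (I3). ∎

**Lemma 8.** *Every legal move preserves (I1)–(I4).*

*Proof.* Commits and bulk moves change neither $R$ nor the set of dead nodes. A push only shrinks $R$. If it uses a copy inside a block, it closes that block, by Lemma 7(b). So these moves preserve the invariants.

**Killing $v$.** The node $v$ has no arc of $R$ to a live node, so (I1) is preserved. If $\bar v$ is live, there is nothing more to check.

If $\bar v$ is dead, the vertex forms a block together with its neighbouring blocks in $R$. We show that this block is closed. By (I1), $\bar v$ has no arc to a live node. Suppose a neighbouring block $Y$ still has an exit after the kill. There is an arc $(w,v)$ or $(w,\bar v)$ in $R$ with $w$ in $Y$. In the first case, $Y$ had two exits before the kill. In the second, $(v,\bar w)$ began an escape, by Lemma 7(c). Both are impossible.

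**Popping a segment $Q$ from $u$ to $v$.** Let $t_1$ be the moment just after $Q$ was pushed. Just before the pop, $t_1$ is intact and $R$ is the same as at $t_1$. The node $v$ lies in no open block, since it has no escape.

*Case 1: $\bar u$ was dead at $t_1$.* Then every node of $Q$ except the last had a dead mate at $t_1$. By Lemma 7(b), none of these nodes was in an open block at $t_1$. By (I4), none is now. So the pop merges only closed blocks. All the arcs it frees have dead heads, and the invariants are preserved.

*Case 2: $\bar u$ was live at $t_1$.* Then $u$ was fresh, since an escape contains no lone node. If the first arc of $Q$ had entered a block, its mate would have been the exit, contrary to Lemma 7(c). So $Q$ is a single arc $a=(u,v)$. By (I1), applied to $\bar a$ before the push, $v$ was also fresh at $t_1$.

If $\bar v$ is still live, freeing $a$ and $\bar a$ affects no invariant. Otherwise let $X$ be the closed block containing $v$ just before the pop.

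> **Claim.** Every vertex of $X$ was fresh or in an open block at $t_1$. Every node of $X$ is reachable from $v$ by a trail inside $X$.

Let $p$ be a node killed since $t_1$. When $p$ was killed, the part of the stack above $Q$ was a walk from $v$ to $p$. By (2) and (3), its explicit arcs use distinct copies in the present $R$, and each edge on which it has a bulk arc has two copies in $R$. Shortcutting therefore gives a trail $T_p$ from $v$ to $p$.

The mate of $T_p$ leads from $\bar p$ to $\bar v$, and $\bar v$ was live at $t_1$. By Lemma 7(a) at time $t_1$, the node $\bar p$ was not lone then. So $p$ was fresh at $t_1$. Hence every vertex of $X$ is either *new* (fresh at $t_1$) or *old* (finished at $t_1$).

Let $p$ be a node of a new vertex of $X$. If $T_p$ left the closed block $X$, it would move to a lone node, and by Lemma 7(a) it could not return. So $T_p$ lies inside $X$.

Now let $Y\subseteq X$ be a block of time $t_1$. Any copy in $R$ between $Y$ and $X\setminus Y$ has a new vertex at its other end. It therefore supplied an exit of $Y$ at $t_1$, so there is at most one such copy. There is at least one, by (2), because $Y$ was joined to the rest of $X$ after $t_1$.

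Thus $Y$ was open at $t_1$, with an exit $(w,\bar p)$ where $p$ is new and lies in $X$. The trail $T_p$ avoids $Y$, since passing through $Y$ would need two connecting copies. To reach a node $q$ of $Y$, follow $T_p$, then $(p,\bar w)$, then the mate of the trail from $\bar q$ to $w$ given by (I3) at $t_1$. This proves the Claim.

Taking mates, every node of $X$ has a trail inside $X$ to $\bar v$. The pop frees $a$, whose head is dead, and $\bar a=(\bar v,\bar u)$. There are three possibilities.

- If $\bar u$ is live, $\bar a$ becomes the only exit of $X$, and (I3) holds.
- If $u$ lies in a block $Z\ne X$, the two blocks merge and keep the exit of $Z$, if any. For (I3), go to $\bar v$ inside $X$, cross $\bar a$, and continue inside $Z$.
- Otherwise no block or exit changes.

So (I1)–(I3) hold. For (I4), only vertices of $X$ can newly enter an open block. Any earlier moment $t$ that is intact after the pop precedes $t_1$. A vertex that was fresh at $t_1$ was fresh at $t$. A vertex that was in an open block at $t_1$ is covered by (I4) at time $t_1$. ∎

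**Lemma 9.** *When $s$ is killed, the committed walks form a blocking packing for $r$.*

*Proof.* Call a simple $s$–$\bar s$ walk *available* if it can be placed on distinct free copies, explicit or bulk. We show by induction on time that every available walk meets only fresh vertices. Once $s$ is dead, this means no walk is available.

Let $W$ be available, and let $e$ be an edge of $W$ that has an explicit copy in use. The moment $t$ just before that copy was last pushed is intact, so $W$ was available at $t$. By induction, both ends of $e$ were fresh at $t$. So $e$ had no free bulk copy then, and by (2) it has none now.

Thus each edge of $W$ either has no free bulk copy or has two free explicit copies. Hence $W$ can be placed as a trail in $R$.

Both $W$ and its mate end at the live node $\bar s$. By Lemma 7(a), neither contains a lone node, so every vertex of $W$ is fresh or finished. If $W$ met a block, it would enter and leave by two different copies whose outer ends are fresh. The block would then have two exits, contrary to (I2). ∎

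## 6. Running the search in $O(m\log n)$ time

Initialize the path structure with the large edges. The value of an edge will be its number of free bulk copies. We delete an edge from $B$ when one of its ends stops being fresh or one of its explicit copies is pushed.

The stack is kept as a list of items. An item is either a segment or a *flight*, which is a possibly empty sequence of bulk arcs. With top $v$, apply the first applicable rule.

**(A)** If $v=\bar s$, commit.

**(B)** If $v$ has an outgoing arc in $B$, call Start$(v)$ and Grow. Let $Q$ be the active path followed by the back arc, if there is one. The walk $Q$ uses no edge twice.

- If all values on $Q$ are positive, bulk-push $Q$, subtract 1 from its values, and call Store.
- Otherwise let $a$ be the first arc of $Q$ with value 0. Bulk-push the part of $Q$ before $a$ and subtract 1 from its values. Call Store, cutting at $a$ if $a$ is on the active path. Delete the edge of $a$ from $B$, and push an explicit copy of $a$.

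The bulk-pushed arcs form one flight. We record its first node, its current last node, and the stored path $F$ that now begins at $v$.

**(C)** If $v$ is live, push an escape if one exists, and otherwise kill $v$. When a fresh $v$ is killed, call Start$(v)$. This gives a one-vertex path, since $v$ has no outgoing arc in $B$. Store it and delete all edges of $B$ at that vertex.

**(D)** If $v$ is dead and lies in an open block, push an escape. Otherwise, if the last item is a segment, pop it. If the last item is a flight with stored path $F$, bulk-pop back to Last$(F)$, or remove the whole flight if $F$ is empty.

### The rules are legal

**Lemma 10.** *Whenever (D) shortens or removes a flight, the fresh vertices of its original walk are exactly the vertices still in $F$. Every node removed by a pop or bulk pop is non-fresh.*

*Proof.* We use induction on time. Nodes removed with a segment are dead. Rule (C) takes a vertex out of its stored path when it stops being fresh. So the vertices of $F$ are fresh, and by induction they are still on the flight.

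Conversely, suppose a fresh vertex $x$ has left $F$. It was then taken into the active path by a later application of (B). The present stack was a prefix of the stack at that time. Every node of that later flight has since been removed or is the present top, so it is not fresh. Hence that application of (B) stopped at an arc $a$ of value 0, and $x$ lay at or beyond the head of $a$.

The segment $a$ has been popped, so its head is dead. The edges from there to $x$ were in $B$ at that time. Both their explicit copies were free then, and so are free now. By (I1) and (I2), an arc with two copies in $R$ cannot lead from a dead node to a live node. So $x$ has a dead node, a contradiction.

The nodes now removed are the dead top and nodes of vertices outside $F$. None is fresh. ∎

Bulk pops therefore free copies only of edges that have left $B$. So the values in $B$ remain correct, and rule (B) is legal.

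Suppose (C) pushes an arc of a large edge between fresh nodes. That edge left $B$ in rule (B), when it had no free bulk copy and one of its explicit copies was pushed. That copy has not been popped, since its head is live. By (2), the edge still has no free bulk copy. So (C) is legal. Rule (D) is legal by Lemma 7(c).

### Number of steps

Call pushes of segments, kills and commits *events*. The last arc of a pushed segment has a live head. It is later either committed or popped with a dead head. So each of the at most $6m$ explicit arcs ends at most one pushed segment. By Lemma 5(b), every committed walk contains a segment. There are at most $2n$ kills. Hence there are $O(m)$ events and $O(m)$ pops.

Consider a flight that is not immediately followed by an event. It ends with a back arc and is followed by another flight. Since the large edges contain no closed walk, the back arc leads to the mate $\bar p$ of a node $p$ on the flight's path.

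The second flight starts at $\bar p$. Suppose it also ends with a back arc, leading to the mate $\bar q$ of a node $q$ on its path. Then the large edges contain walks

$$p\leadsto\bar p\leadsto q\leadsto\bar q\leadsto p,$$

where the last is the mate of the second. This contradicts Lemma 5(b). So there are $O(m)$ flights.

Finally, applying (D) to a flight either removes it or leaves a fresh top. In the latter case the next step is a flight or an event. Thus the search takes $O(m)$ steps and $O(m)$ path operations.

### Finding escapes

For each live node $v$, scan its explicit outgoing arcs with a pointer that is never reset, using the test in Lemma 7(c). Suppose an arc fails the test at time $t$. An item is shortened or removed only when its last node is dead, so $t$ stays intact while $v$ is live. By (2), and because dead nodes stay dead, that arc cannot begin an escape later. So there are $O(m)$ tests.

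Maintain the blocks by union–find, and record each exit when a pop creates it. New joins arise in only two ways. When a vertex becomes finished, we scan its copies. When a segment is popped, we examine its first and last arcs.

For a segment through a block, record only the entering arc (if any), its first node in the block, and the exit. The trail inside the block exists by (I3). The rules never need to know which copies that trail uses, so we postpone choosing it. All of this takes $O(m\log n)$ time.

### Recovering the load

The recorded explicit arcs of committed walks are counted directly. Two contributions to $z$ remain.

*Trails inside blocks.* Let a committed segment pass through the block $X$, taken as it was at the time of the push. The moment just after that push remains intact forever, and $X$ is closed at that moment. By (I4), no vertex of $X$ is ever in an open block again.

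So these blocks are pairwise disjoint, and no later segment uses a copy inside $X$. The explicit copies inside $X$ that were free at the push are therefore those not used by recorded committed arcs. Regular reachability finds a suitable trail in each such block, in $O(m)$ total time. To recover the vertex set of $X$, keep blocks as linked lists that are concatenated at unions, and record the two ends of $X$'s list at the push.

*Bulk arcs.* We now know which prefix of each flight, if any, was committed. Reinitialize the path structure with all values 0, and repeat the same calls to Start, Grow, Store and Delete. By Proposition 4, the same paths appear. At each flight, add 1 along its committed prefix. The final values are the bulk loads.

This computes $z$ in $O(m\log n)$ time and $O(m)$ space. With Lemmas 5, 6 and 9, Theorem 3 follows once Proposition 4 is proved.

## 7. Proof of Proposition 4

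Each stored path will have a pointer at both ends, so the pointers do not form a forest. The analysis divides each stored path into two halves, according to the end by which its vertices will *later* leave. These halves do form a forest. The algorithm does not know the division, and the trees below are designed so that it does not need to.

### Links, steals and runs

A stored path $p_0,\dots,p_k$ may have a *right link*, which is an arc leaving $p_k$, and a *left link*, which is an arc leaving $\bar p_0$. An end without a link is *bare*. Newly stored paths have bare ends. Delete$(e)$ removes any link on the edge $e$.

A *steal* at $p_i$ removes the suffix $p_i,\dots,p_k$. The remainder, if nonempty, gets the right link $(p_{i-1},p_i)$. A steal at $\bar p_i$ is symmetric: it removes a prefix and yields the mate of that prefix.

A *run* from $v$ steals at $v$, follows the old link of the stolen end, steals at the head of that link, and continues in this way. It stops at a bare end or at a link into the active path. The stolen pieces are concatenated and appended to the active path.

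The links form an acyclic digraph on the paths, because new links point into the active path, which has no links. So a run visits each stored path at most once.

Start$(v)$ is one run from $v$. Grow repeatedly takes the first outgoing arc of the last node, and stops if there is none. If the arc leads to an active vertex, Grow returns it. Otherwise Grow runs from its head. If that run stops at a link, Grow returns the link.

Each run, except possibly the last in an operation, uses up a bare end. There are $2n$ bare ends initially, and each operation creates $O(1)$ more. So $k$ operations make $O(n+k)$ runs. It suffices to carry out each run, and each of the other operations, in $O(\log n)$ amortized time.

### Trees

Each path is a binary tree on its vertices in path order. The tree has the usual lazy reversal bits and additive offsets, and the usual subtree minima and counts. The active tree is a splay tree.

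A vertex holds the values of the at most two path edges or outgoing links at it. An edge on no path also has its value in its own record. The value of a link never changes, because only edges with both ends active are modified. So a run has to rewrite values only at the steal vertices and at the ends of the paths being joined.

In a stored tree, a top portion of the right spine is *right-marked* and a top portion of the left spine is *left-marked*. The root has both marks. When a path is stored, only its root is marked. A marked vertex has no pending lazy updates, but its minimum and count may be out of date. It points to the record of its path, which holds the end nodes and the links. Thus Last takes constant time.

To steal at $v$, climb to its nearest marked ancestor and push the lazy updates down. This reveals whether the steal takes a prefix or a suffix. If the climb reaches an unmarked root, then $v$ is active, and we splay it instead.

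We describe a suffix steal; the prefix case is its mirror image. Let $\rho$ be the lowest right-marked ancestor of $v$, possibly $v$ itself. The subtree of $\rho$ contains the whole suffix. Let $A$ be the tree path from $\rho$ to $v$. List from the top down its vertices $a_1,\dots,a_p$ that precede $v$ in path order, and its vertices $b_1,\dots,b_q$ that follow $v$.

1. **Unzip.** Chain $a_1,\dots,a_p$ by right-child pointers, ending with the left subtree of $v$. Put this tree in place of the subtree of $\rho$. Chain $b_1,\dots,b_q$ by left-child pointers, ending with the right subtree of $v$. Make this the right subtree of $v$, which becomes the root of the stolen piece.
2. **Halve.** Rotate the tree edges $a_2a_3,\ a_4a_5,\dots$ and $b_1b_2,\ b_3b_4,\dots$.
3. **Mark.** Right-mark the $a_i$ that remain on the right spine, and give the remainder's root both marks. Unmark all stolen vertices. Working bottom-up, recompute minima and counts at the unmarked vertices of $A$ and at the vertices just unmarked.

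Since $a_1$ is not rotated, every marked vertex of the remainder stays on its spine and keeps its mark. Charge the removal of each mark to its placement. A steal then costs $O(|A|)$.

Suppose a run steals at $v_1,\dots,v_d$. After the prefix pieces are reversed, each $v_i$ is the root of its piece and has no left child. Make $v_{i-1}$ the left child of $v_i$ for all $i>1$, splay $v_1$, and join the result to the active tree.

### The potential

Fix the whole sequence of operations. Logarithms are to base 2.

When a path is stored, colour a vertex *red* if it will leave that path in a suffix steal, and *blue* otherwise. The red vertices form a suffix, called the *red half*, and the blue vertices form the *blue half*. The red half owns the right link, and the blue half owns the left link. All active vertices are white.

Define weights by

$$\omega(x)=1+\sum_{H:\ \text{the link of } H \text{ enters the vertex } x}\omega(H),\qquad \omega(H)=\sum_{x\in H}\omega(x),$$

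where $H$ ranges over halves. Each vertex sends its unit of weight along a single chain of links, and this chain visits each path at most once. So every path has total weight at most $n$.

Let $\operatorname{size}(x)$ be the total weight of those vertices in the subtree of $x$ that have the colour of $x$.

For a stored path $F$, let $\Lambda(F)$ be the weight of the blue vertices that follow all right-marked blue vertices. Let $\Lambda'(F)$ be the weight of the red vertices that precede all left-marked red vertices. Replace either quantity by 1 if it is 0. The potential is

$$\Phi=\sum_x\log\operatorname{size}(x)+2\sum_F\bigl(\log\Lambda(F)+\log\Lambda'(F)\bigr).$$

It starts at 0 and is never negative.

Splay operations on the active tree cost $O(\log n)$ amortized time. Storing a path changes no weight and increases no size, and its new $\Lambda$ terms total $O(\log n)$. Delete can only decrease weights. It remains to analyse a run.

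**Lemma 11.** *Consider a steal at $v$ from a half of weight $W$, with all weights held fixed. Apart from the term $\log\operatorname{size}(v)$, the potential changes by at most*

$$4\log\frac{W}{\omega(v)}-\max(0,\ |A|-12).$$

*Proof.* By symmetry, consider a suffix steal. Then $v$ and all the $b_i$ are red. Let $a_1,\dots,a_j$ be the blue vertices among the $a_i$.

For $x\in A\setminus\{v\}$, let $\sigma(x)$ be the size of $x$ after unzipping, plus $\omega(v)$ if $x$ is red. Unzipping only removes descendants of $x$, and $v$ is among them. So $\sigma(x)$ is at most the original size of $x$.

At most one rotation involves both colours, namely $a_ja_{j+1}$. It changes no size: the red vertex gains only blue descendants, and the blue vertex loses only red ones. Every other rotation lies within one of three chains:

- the blue $a_i$ with $i\ge2$;
- the red $a_i$ with $i\ge2$;
- the $b_i$.

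Let $x_1,\dots,x_\ell$ be a nonempty one of these chains, and write $\sigma_i=\sigma(x_i)$. This sequence is decreasing. After $x_ix_{i+1}$ is rotated, both vertices have size at most $\sigma_i$. If $i+2\le\ell$, then $x_i$ has size at most $\sigma_i-\sigma_{i+2}$. In that case their two terms exceed $\log\sigma_i+\log\sigma_{i+1}$ by at most

$$\log\frac{\sigma_i-\sigma_{i+2}}{\sigma_{i+2}}\le2\log\frac{\sigma_i}{\sigma_{i+2}}-2,$$

using $t-1\le t^2/4$. If $i+1=\ell$, the excess is at most $\log(\sigma_i/\sigma_\ell)$. So a chain with $h$ rotations contributes at most

$$2\log(\sigma_1/\sigma_\ell)-2\max(0,h-1).\tag{4}$$

On each red chain, $\sigma_1\le W$ and $\sigma_\ell\ge\omega(v)$. The logarithmic terms of the two red chains therefore total at most $4\log(W/\omega(v))$.

Neither $\Lambda$ nor $\Lambda'$ increases, because the remaining vertices keep their marks and precede all stolen vertices. If the blue chain is nonempty, so that $j\ge2$, we can say more.

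- Before the steal, every right-marked blue vertex is $a_1$ or precedes it. Hence $\Lambda\ge\sigma(a_2)$.
- Afterwards, one of $a_{j-1},a_j$ is right-marked, since the $a_i$ with odd index stay on the spine. Hence $\Lambda\le\sigma(a_j)$.

So the decrease in $2\log\Lambda$ cancels the logarithmic term of (4) for the blue chain.

Finally, $|A|=p+q+1$. The three chains contain at least $(p-2)/2+(q-1)/2-1=(|A|-6)/2$ rotations. So the amounts subtracted in (4) total at least $\max(0,|A|-12)$. ∎

Now consider a run that steals at $v_1,\dots,v_d$ from the halves $H_1,\dots,H_d$, along tree paths $A_1,\dots,A_d$. Let $W_i=\omega(H_i)$ and $\omega_i=\omega(v_i)$, both taken before the run. The link of $H_i$ enters $v_{i+1}$, so $\omega_{i+1}\ge W_i$. Therefore

$$\sum_i\log(W_i/\omega_i)\le\log n.\tag{5}$$

First perform all the steals with the weights fixed. Then concatenate the pieces and update the weights.

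Weight that leaves $H_i$ passes only through $v_{i+1},\dots,v_d$, and possibly on to one previously active vertex, whose weight now decreases. So the only other weights that change are those of the $v_i$. The vertex $v_i$ loses $W_{i-1}$, where $W_0=0$, and gains the weight of the remainder of $H_i$.

Thus the $i$th piece now has weight $W_i-W_{i-1}$, and after concatenation $\operatorname{size}(v_i)=W_i$. The term of $v_i$ has grown by at most $\log(W_i/\omega_i)$. Each piece had a single colour, so recolouring it white changes no other size.

Splaying $v_1$, which has depth $d-1$, changes $\Phi$ by at most $3\log n+2-d$. Combining this with Lemma 11 and (5) gives

$$d+\sum_i\max(0,|A_i|-12)+\Delta\Phi\le8\log n+2 .$$

The actual cost is $O(\sum_i|A_i|)$, which is at most a constant times the sum of the first two terms. The final join is an ordinary splay operation. So a run takes $O(\log n)$ amortized time.

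Reading out all values takes one traversal of the trees and edge records. The other assertions of Proposition 4 follow from the definitions of steals and runs. This completes the proofs of Proposition 4, Theorem 3 and Theorem 1. ∎

## 8. Proof of Corollary 2

We use the blocking method of Goldberg and Karzanov [7, Sections 6 and 8]. Each phase of that method strictly increases the length of a shortest augmenting path. A phase takes $O(m)$ time, plus one computation of a *totally blocking* integer symmetric flow in an acyclic skew-symmetric network with $O(n)$ nodes and $O(m)$ arcs. In our terms, such a flow is the load of a blocking packing. By Theorem 3, a phase takes $O(m\log n)$ time.

Start from the empty $f$-matching and run $k=\lceil1/\varepsilon\rceil$ phases, stopping early if no augmenting trail remains. Let $M$ be the result. Augmenting trails have odd length, so every remaining one has length at least $2k+1$ and contains at least $k$ matched edges.

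If $M^*$ is a maximum $f$-matching, then $M\oplus M^*$ contains $|M^*|-|M|$ edge-disjoint augmenting trails for $M$. Hence $|M^*|-|M|\le|M|/k\le\varepsilon|M^*|$. ∎

For comparison, a phase takes $O(nm)$ time in [7] and $O(\mu)$ time in [3]. Ahn and Guha [1] give LP-based approximation schemes for the more general weighted problem, with running time $O(m\operatorname{poly}(\varepsilon^{-1},\log n))$.
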